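# Existence and long-time stability of embedded gap solitons in elliptic-lattice potentials

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the two-dimensional (2D) Gross-Pitaevskii equation (GPE) with self-repulsion and a concentric elliptic lattice. Its gap solitons have been known only from simulations. Their existence in the infinite plane is not obvious, because their chemical potential is embedded in the essential spectrum and the angular momentum is not conserved. We prove that, for any ellipticity, a sufficiently deep lattice supports localized stationary double solitons and elliptic annular solitons at all chemical potentials in the relevant range, outside a set of small relative measure. Their limiting shape and the norm separating the two species are found. Above that norm, exactly stationary vortex solitons exist with all vorticities up to $|l|\sim p^{1/8}$, where $p$ is the lattice depth. The solitons stay trapped and keep their vorticity under perturbations of size $\eta$ for times proportional to $\eta^{-2}$, which may be exponentially long in $\sqrt p$. The localization is provided by Kolmogorov-Arnold-Moser (KAM) tori of Bloch rays far from the center.

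PACS number(s): 03.75.Lm, 05.45.Yv, 42.65.Tg

Keywords: embedded solitons, elliptic lattices, vortices, KAM tori

## I. INTRODUCTION

Periodic potentials can hold bright solitons in a repulsive Bose-Einstein condensate, provided that the chemical potential lies in a bandgap [1]. Concentric lattices support ring-shaped modes, both in condensates and in optics [2]. In particular, annular gap solitons were found in the circular lattice that is periodic in the radius [3].

Elliptic settings have been studied mainly by numerical methods. Stationary vortices were obtained in Mathieu lattices [4] and, more recently, in a single elliptic waveguide [5]. In those systems the chemical potential lies below any continuum. He, Malomed, and Hu [6] considered the non-decaying elliptic lattice,

$$V=-p\cos 2\rho,\qquad \rho=r\sqrt{1+\delta\cos2\theta},\qquad 0<\delta<1. \tag{1}$$

For the repulsive nonlinearity, their simulations produced double solitons (DSs) and elliptic annular solitons (EASs) in the first trough, $\rho\approx\pi$. They also produced vortices with $l=1$ and $2$, which rocked instead of keeping a stationary shape.

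The gap character of these modes was inferred in Ref. [6] from a 1D spectrum. The 2D spectrum has no such gap, since waves may run along remote troughs. In the circular lattice, the 1D gaps are filled by dense point spectrum [7], and a soliton is protected from it by the conservation of angular momentum. Symmetry also protects the 2D embedded solitons of Ref. [8]. The elliptic lattice lacks this protection, and a simulation in a finite box cannot distinguish a soliton from a slowly radiating state.

In this work we prove that localized solitons nevertheless exist in potential (1). To our knowledge, no existence result has been available for this repulsive model. Far from the center, a wave packet moves along the troughs and performs Bloch oscillations across them. If the ratio of the two frequencies is Diophantine, the packet cannot drift outward. This yields an approximate conservation law that replaces the angular momentum. Rotation numbers play a related role in the linear theory of internal waves [9].

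The model and the results are formulated in Section II. Section III treats the linear lattice. The solitons are constructed in Section IV, and their stability is addressed in Section V. Section VI concludes the paper.

## II. THE MODEL

After the factor $e^{-i\mu t}$ is removed from the wave function, the repulsive GPE reads

$$iu_t=Pu+|u|^2u,\qquad P=-\nabla^2+V-\mu. \tag{2}$$

It is globally well posed in $H^1$, and conserves the norm $N=\|u\|^2$ and

$$\mathcal E(u)=\langle u,Pu\rangle+\tfrac12\int|u|^4.$$

Here $\|\cdot\|$ is the $L^2$ norm, and $\|\cdot\|_\Omega$ will denote its restriction to a region $\Omega$. Solitons are decaying solutions of

$$Pu+|u|^2u=0. \tag{3}$$

We set

$$\varepsilon=(2p)^{-1/4},\qquad \mu=-p+\nu\varepsilon^{-2},\qquad (\sqrt{1+\delta}\,x,\sqrt{1-\delta}\,y)=\rho(\cos\varphi,\sin\varphi).$$

Then $V-\mu=\varepsilon^{-4}\sin^2\rho-\nu\varepsilon^{-2}$ and $|\nabla\rho|^2=a\equiv1+\delta\cos2\varphi$. For $\alpha>1$, let $\Psi_\alpha(\tau)$ be the positive ground state of

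$$-\Psi''+\tau^2\Psi+\Psi^3=\alpha\Psi.$$

Put $\Psi_\alpha=0$ for $\alpha\le1$, and $N_1(\alpha)=\int\Psi_\alpha^2\,d\tau$.

The results are as follows. Fix $0<\delta<1$, an interval $[\nu_1,\nu_2]$ with $\nu_1>\sqrt{1-\delta}$, and $\kappa>0$. There are constants $c,C,K>0$ such that, for every sufficiently large $p$, statements (i)–(iv) hold for all $\nu\in[\nu_1,\nu_2]$ outside a set of measure less than $\kappa$.

**(i) Existence.** The value $\mu$ belongs to the essential spectrum of $-\nabla^2+V$. Equation (3) has a real solution $u_0\ne0$, even in $x$ and $y$, that decays faster than any power of $r$.

**(ii) Shape.** As $p\to\infty$, uniformly in $\nu$, $\varphi$, and bounded $(\rho-\pi)/\varepsilon$,

$$\varepsilon^2u_0^2=\sqrt a\,\Psi^2_{\nu/\sqrt a}\!\left(\frac{\rho-\pi}{\varepsilon a^{1/4}}\right)+o(1), \tag{4}$$

$$\varepsilon N=\bar N(\nu)+o(1),\qquad \bar N(\nu)=\frac{\pi}{\sqrt{1-\delta^2}}\int_0^{2\pi}a^{3/4}N_1(\nu/\sqrt a)\,d\varphi. \tag{5}$$

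Thus $u_0$ is a DS for $\nu<\sqrt{1+\delta}$ and an EAS for $\nu>\sqrt{1+\delta}$.

**(iii) Vortices.** If $\nu>\sqrt{1+\delta}$, then for each integer $l$ with $0<|l|\le cp^{1/8}$, Eq. (3) has a solution $u_l$ that decays faster than any power of $r$. It has no zeros on the ellipse $\rho=\pi$, and its phase winds $l$ times along it.

**(iv) Stability.** Let $u_l$ be one of these solitons, with $l=0$ allowed. Let $\|u(0)-u_l\|_{H^1}\le\eta$, where $e^{-c\sqrt p}\le\eta\le p^{-2K}$. Then, for $|t|\le p^{-K}\eta^{-2}$,

$$\|u(t)\|_{H^1(|\rho-\pi|>\pi/4)}\le p^K\eta,\qquad \big\||u(t)|^2-u_0^2\big\|\le C|l|\varepsilon^{-1/2}+p^K\eta. \tag{6}$$

For comparison, $\|u_0^2\|$ is of order $\varepsilon^{-3/2}$. For $l\neq0$, the vorticity of $u(t)$, defined in Section IV D, remains equal to $l$.

In the proofs, $c$, $C$, and $K$ may change from line to line, and *exponentially small* means $O(e^{-c\sqrt p})$. A smooth function is *polynomially bounded* if it and each of its derivatives are bounded, for large $p$, by some power of $p$. It is *negligible* if they are all $O(p^{-n})$ for every $n$.

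## III. LOCALIZATION IN THE LINEAR LATTICE

Near remote points of the major axis, $V$ approaches $-p\cos(2\sqrt{1-\delta}\,y)$. The 2D operator with this limiting potential has a half-line spectrum, starting at $-p+\sqrt{1-\delta}\,\varepsilon^{-2}+O(1)$. Translating its compactly supported approximate eigenfunctions along the axis gives Weyl sequences for $-\nabla^2+V$. This proves the first claim in (i).

We use the regions

$$D=\{|\rho-\pi|<\pi/8\},\qquad D'=\{|\rho-\pi|<\pi/4\},\qquad \mathcal C_n=\{|\rho-n\pi|<3\pi/4\},$$

and the operator with the first trough filled,

$$L=P+2p\,\mathbf 1_D.$$

Its potential exceeds $p/4$ throughout $\mathcal C_1$. The aim of this section is to invert $L$ on decaying functions.

**A. Rays far from the center**

Let $h=2^{-m}$ and $s=h\rho$, and define the rings $\Omega_m=\{1\le s\le2\}$ and $\Omega_m^*=\{1/16<s<16\}$. In terms of $w=\rho^{1/2}u$, the quadratic form of $P$ is, up to a constant factor,

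$$\int\left[a|w_1|^2+2b\,\mathrm{Re}(w_1\bar w_2)+(2-a)|w_2|^2+(V-\mu)|w|^2\right]d\rho\,d\varphi, \tag{7}$$

where $b=-\delta\sin2\varphi$, $w_1=\partial_\rho w-hw/(2s)$, and $w_2=(h/s)\partial_\varphi w$.

The Zak transform, $w\mapsto\sum_ne^{-ik(\xi+\pi n)}w(\xi+\pi n,\varphi)$, turns $-i\partial_\rho$ into $\hat k=k-i\partial_\xi$, $V(\rho)$ into $V(\xi)$, and $s$ into $ih\partial_k$. With $\sigma=-ih\partial_\varphi$, the operator $P$ becomes semiclassical, with canonical pairs $(s,k)$ and $(\varphi,\sigma)$. Its principal symbol acts on $\pi$-periodic functions of $\xi$:

$$P_0=a\Big(\hat k+\frac{b\sigma}{as}\Big)^2+\varepsilon^{-4}\sin^2\xi+\frac{(1-\delta^2)\sigma^2}{as^2}-\nu\varepsilon^{-2}.$$

The first two terms form a Mathieu operator. For fixed $n$, the two edges of its $n$th band share one complete asymptotic expansion in $\varepsilon^2$, beginning with $(2n+1)\sqrt a\,\varepsilon^{-2}$ [10]. These bands are separated by $c\varepsilon^{-2}$, so perturbation theory bounds the derivatives of the eigenvalues and eigenprojections polynomially. Interpolation between these bounds and the remainder estimates allows the expansion to be differentiated. Hence, with $\zeta=\varepsilon\sigma/s$, the eigenvalues of $P_0$ are $E_n=(\lambda_n-\nu)/\varepsilon^2$, where

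$$\lambda_n(k,\zeta,\varphi)=\lambda_n^0(\zeta,\varphi)+\text{negligible},\qquad \lambda_n^0\to(2n+1)\sqrt a+\frac{(1-\delta^2)\zeta^2}{a}\quad\text{in }C^\infty. \tag{8}$$

They have period 2 in $k$. Only bounded $n$ and $\zeta$ can give $\lambda_n=\nu$.

The critical values of the limit in Eq. (8) are $(2n+1)\sqrt{1\pm\delta}$. We remove their $\kappa$-neighborhoods from $[\nu_1,\nu_2]$. A nonempty level set $\lambda_n^0=\nu$ then consists of two regular closed curves $\Gamma$. They are either ovals around $\varphi=\pm\pi/2$, or graphs over the whole $\varphi$ circle. Each component of $\lambda_n=\nu$ is therefore a torus, negligibly close to $(\mathbb R/2\mathbb Z)\times\Gamma$.

Dropping the index $n$ and multiplying the Hamiltonian vector field of $E$ by $\varepsilon s$, we obtain the ray equations,

$$\varphi'=\lambda_\zeta,\qquad \zeta'=-\lambda_\varphi-\varepsilon^{-1}\zeta\lambda_k,\qquad k'=\varepsilon^{-1}\zeta\lambda_\zeta,\qquad(\ln s)'=\varepsilon^{-1}\lambda_k. \tag{9}$$

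The first three define a vector field $X$ on the torus. It does not depend on $s$, so one nonresonance condition will serve at all distances. The return map after one circuit of $\Gamma$ is

$$k\mapsto k+\omega_0(\nu)+\text{negligible},\qquad\omega_0=\varepsilon^{-1}\oint_\Gamma\zeta\,d\varphi,\qquad\frac{d\omega_0}{d\nu}=\frac{\mathcal T(\nu)}{\varepsilon}, \tag{10}$$

where $\mathcal T\ge c$ is the period of the motion along $\Gamma$.

**B. Admissible chemical potentials**

For each torus, we require the rotation number $\omega(\nu)$ of map (10) to satisfy

$$\mathrm{dist}(q\omega,2\mathbb Z)\ge\kappa/q^2,\qquad q=1,2,\dots \tag{11}$$

We use the local linearization theorem of Arnold, Moser, and Herman [11]. A smooth circle diffeomorphism with rotation number obeying (11), and sufficiently close to the rotation by $\omega$, is smoothly conjugate to it. The conjugacy tends to the identity in $C^\infty$ as the difference from the rotation tends to zero in $C^\infty$, uniformly in $\omega$ for fixed $\kappa$.

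To estimate the excluded measure, we follow an argument of Herman [12]. Split the remaining range of $\nu$ into finitely many intervals $\Delta$, independent of $p$, on which $\mathcal T$ varies by a factor of at most $1+\kappa$. If $\nu_0\in\Delta$ satisfies (11), conjugating map (10) by the linearizing map at $\nu_0$ shows that

$$|\omega(\nu)-\omega(\nu_0)|\le(1+o(1))\,\varepsilon^{-1}\max_\Delta\mathcal T\;|\nu-\nu_0|.$$

The continuous function $\omega$ covers an interval of length at least $\varepsilon^{-1}|\Delta|\min_\Delta\mathcal T-o(1)$. A fraction at least $1-2\kappa-o(1)$ of that interval satisfies (11). The Lipschitz bound then shows that (11) holds on a subset of $\Delta$ of measure at least $(1-4\kappa)|\Delta|$.

We also exclude resonances with bounded regions, by requiring

$$\|P^{-1}\|_{\Omega_m^*}\le p\,8^m,\qquad\|P^{-1}\|_{\mathcal C_n}\le p\,(n+1)^3\qquad(m,n\ge0), \tag{12}$$

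where the inverses are taken with Dirichlet conditions. By the Li-Yau bound [13], a region $\Omega$ has at most $Cp|\Omega|$ eigenvalues in the relevant range. Since $|\Omega_m^*|\le C4^m$ and $|\mathcal C_n|\le C(n+1)$, conditions (12) remove measure $O(1)$ in $\mu$, that is, $O(\varepsilon^2)$ in $\nu$.

The total excluded measure is at most $C\kappa$, with $C$ independent of $\kappa$, which suffices after $\kappa$ is rescaled. From now on, $\nu$ is admissible.

**C. A substitute for the angular momentum**

We prove that every $u\in H^2_{\rm loc}$ satisfies

$$\|u\|_{\Omega_m}\le p^K\left(h^{-3}\|Pu\|_{\Omega_m^*}+h\|u\|_{\Omega_m^*}\right). \tag{13}$$

The idea is to construct a radial cutoff that almost preserves the solutions of $Pu=0$.

*Transport along the rays.* The reflection $j:(k,\varphi)\mapsto(-k,\pi-\varphi)$ preserves each torus and reverses $X$. The words "even" and "odd" refer to $j$ in this subsection. By the linearization theorem, the flow has a unique invariant probability measure. That measure is preserved by $j$, so odd functions have zero mean.

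Consequently, $Xf=f_1$ is solvable for every smooth odd $f_1$. One solves the difference equation on the return section by Fourier series, using (11), and extends the solution along the flow. The solution of zero mean is even, by uniqueness. Its derivatives are bounded by powers of $p$ times finitely many derivatives of $f_1$.

In particular, $X\gamma=\varepsilon^{-1}\lambda_k$ has an even negligible solution. By Eq. (9),

$$I=se^{-\gamma}$$

is conserved along the rays. Extend $\gamma$ off the tori as an even function, with $|\gamma|\le0.1$ and compact support in $\zeta$. Let $\Sigma$ be the set of phase-space points where some $E_n$ vanishes, and put

$$\mathcal K=\{I\in[1/5,3/5]\cup[3,9]\}.$$

On $\Sigma$, the Poisson bracket $\{E,f\}$ equals $(\varepsilon s)^{-1}Xf$, taken at fixed $I$. Thus, if $f_1$ is real, odd, polynomially bounded, and supported in $\mathcal K$, the equation

$$\{E,f\}=f_1\quad\text{on }\Sigma \tag{14}$$

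has a real, even, polynomially bounded solution. We extend it off $\Sigma$ at fixed $I$, so that it is also supported in $\mathcal K$.

*The operator calculus.* Outside $\Omega_m^*$, replace $s$ in the coefficients of (7) by a smooth positive function that is constant for large $|s|$. Then $P$ acts on the whole cylinder $\rho\in\mathbb R$.

We use the Weyl calculus for symbols $A$ whose values are bounded operators, whose derivatives are all bounded, and which satisfy $A(k+2)=e^{-2i\xi}A(k)e^{2i\xi}$ [14]. Such symbols define bounded operators, and adjoint symbols define adjoint operators. The product has the expansion

$$A\#B=AB+\frac{h}{2i}\{A,B\}+\dots,$$

whose terms are local in phase space. Operator norms and remainders are bounded by finitely many derivatives of the symbols, so polynomial bounds in $p$ are preserved.

Let $\Lambda=(1-\partial_\rho^2-h^2\partial_\varphi^2)^{1/2}$, with symbol $\Lambda_0$, and let $B=\Lambda^{-1}P\Lambda^{-1}$. By (7), $B$ is a sum of products of bounded Fourier multipliers and coefficients. It therefore belongs to the calculus, with principal symbol $B_0=\Lambda_0^{-1}P_0\Lambda_0^{-1}$. It commutes with $J:w(\rho,\varphi)\mapsto\bar w(\rho,\pi-\varphi)$. For symbols, this $J$-symmetry means $A\circ j=\bar A$.

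Near $\Sigma$, let $\Pi$ be the eigenprojection of $P_0$ belonging to the vanishing eigenvalue $E$, and define

$$M=\Lambda_0\Pi\Lambda_0^{-1},\qquad Y=\Lambda_0(1-\Pi)P_0^{-1}\Lambda_0,\qquad[R]=\mathrm{tr}(\Lambda_0\Pi\Lambda_0R).$$

If $R^*=-R$ and $[R]=0$ on $\Sigma$, then the equation

$$B_0\Xi-\Xi^*B_0=R \tag{15}$$

has a smooth solution. Away from $\Sigma$, take $\Xi=B_0^{-1}R/2$. Near $\Sigma$, take

$$\Xi=\tfrac12YR(1+M)+\frac{[R]}{2E}M.$$

The quotient is smooth because $dE\ne0$ on $\Sigma$. Equation (15) follows from $B_0Y=1-M^*$ and $[R]B_0M=E\,M^*RM$. An even partition of unity joins the two expressions. This construction preserves supports, $J$-symmetry, and polynomial bounds.

*The cutoff.* Choose a smooth $\chi(s)$, equal to 1 on $[1/2,4]$ and supported in $[1/4,8]$. Then $\chi'$ is supported in $\mathcal K$. We claim that $\chi$ can be corrected within $\mathcal K$ to a polynomially bounded, $J$-symmetric symbol $A$ with

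$$B\#A-A^*\#B=O(p^Kh^4). \tag{16}$$

Suppose the left side begins with $h^nR$, and all terms of its expansion are supported in $\mathcal K$. This holds for $A=\chi$ with $n=1$. Since $R^*=-R$, the function $[R]$ is imaginary, and $J$-symmetry then makes it odd. Solve Eq. (14) with $f_1=-i[R]$.

Adding the scalar $h^{n-1}f$ to $A$ changes $R$ by $-i\{B_0,f\}$. On $\Sigma$, the Hellmann-Feynman formula gives $[\{B_0,f\}]=\{E,f\}$, so the new $[R]$ vanishes there. Subtracting $h^n\Xi$ from $A$, with $\Xi$ given by (15), now removes the term of order $h^n$. Three such steps give (16).

*The estimate.* Put $T=\Lambda^{-1}A\Lambda$, and equip $H^{\pm1}$ with the norms $\|\Lambda^{\pm1}\cdot\|$. Equation (16) says that $PT-T^*P=O(p^Kh^4)$ from $H^1$ to $H^{-1}$.

The symbol $A$ equals 1 for $3/4\le s\le5/2$ and vanishes outside $1/6\le s\le10$. Choose $\chi_0\in C_c^\infty(3/4,5/2)$ equal to 1 on $[1,2]$. Choose $\chi_1,\chi_2\in C_c^\infty(1/16,16)$ with $\chi_1=1$ on $[1/8,12]$ and $\chi_2=1$ near the support of $\chi_1$. By locality of the expansion, $(1-\chi_1)T$ and $\chi_0(1-T)$ are $O(p^Kh^4)$ on $H^1$.

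The function $v=\chi_1T\chi_2w$ thus vanishes near the boundary of $\Omega_m^*$ and satisfies

$$Pv=T^*\chi_1Pw+O(p^Kh^4\|\chi_2w\|_{H^1})\quad\text{in }H^{-1}.$$

Also, $\chi_0v=\chi_0w$ in $H^1$, up to an error of the same size. By (12), the Dirichlet inverse has norm at most $p^Kh^{-3}$ from $H^{-1}$ to $H^1$. Finally, integration by parts bounds $\|\chi_2w\|_{H^1}$ by $p^K(\|Pu\|_{\Omega_m^*}+\|u\|_{\Omega_m^*})$. These facts give (13).

**D. The inverse operator**

Estimate (13) is useful only where $h\ll p^{-K}$. Closer to the center, we use the weakness of tunneling. For a real cutoff $\vartheta$ and a real potential $V_1$,

$$\mathrm{Re}\langle\vartheta^2u,(-\nabla^2+V_1)u\rangle=\|\nabla(\vartheta u)\|^2+\int(V_1\vartheta^2-|\nabla\vartheta|^2)|u|^2. \tag{17}$$

Let $V_1\ge p/4$ in a ring $\mathcal B$, and let a smaller ring $\mathcal B'$ lie at a fixed distance from its boundary. Including the factor $\exp[-c\sqrt p\,\mathrm{dist}(\cdot,\mathcal B')]$ in $\vartheta$ gives Agmon's estimate [15],

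$$\|u\|_{H^1(\mathcal B')}\le C\|(-\nabla^2+V_1)u\|_{\mathcal B}+Ce^{-c\sqrt p}\|u\|_{\mathcal B}. \tag{18}$$

The ring $\mathcal B'$ may also reach a boundary on which $u=0$.

Let $\vartheta_n$ equal 1 for $|\rho-n\pi|\le\pi/2$ and vanish for $|\rho-n\pi|\ge5\pi/8$. Its gradient lies inside the barriers, so (18) bounds $[L,\vartheta_n]u$. Apply (12) to $\vartheta_nu$ for $n\ne1$, and use $L\ge p/4$ for $n=1$. This yields

$$\|\vartheta_nu\|\le Cp(n+1)^3\left(\|Lu\|_{\mathcal C_n}+e^{-c\sqrt p}\|u\|_{\mathcal C_n}\right). \tag{19}$$

With $K$ taken from (13), use (13) for $2^m\ge p^{K+1}$, and cover the rest of the plane by (19). The coefficient of $\|u\|$ on each right side is then at most $1/p$. Multiply by the weight $\langle\rho\rangle^{-5}$, where $\langle\rho\rangle^2=1+\rho^2$, then square and sum. The regions have bounded overlap, and the weight varies by a bounded factor in each, so these terms are absorbed:

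$$\|\langle\rho\rangle^{-5}u\|\le p^K\|\langle\rho\rangle^{-2}Lu\|,\qquad u\in C_c^\infty.$$

If $\langle\rho\rangle^5f\in L^2$, the functional $Lu\mapsto\langle f,u\rangle$ is therefore bounded in the norm on the right. The Riesz theorem gives a solution of $Lv=f$ with $\langle\rho\rangle^2v\in L^2$. Let $Gf$ be the solution of least weighted norm. The operator $G$ is linear and commutes with complex conjugation and with both reflections. By elliptic regularity,

$$LGf=f,\qquad\|Gf\|_*\le p^K\|\langle\rho\rangle^5f\|,\qquad\|v\|_*\equiv\|\langle\rho\rangle^2v\|_{H^2}. \tag{20}$$

The inverse loses three powers of $\rho$, which the cubic nonlinearity will recover.

## IV. DOUBLE, ANNULAR, AND VORTEX SOLITONS

**A. The isolated trough**

Let $U\ge0$ minimize $\mathcal E$ on $H_0^1(\mathcal C_1)$. It solves Eq. (3) in $\mathcal C_1$, and $P+U^2\ge0$ there. The maximum principle gives $U^2\le\nu/\varepsilon^2$. Expanding the energy, we obtain the decomposition of Lassoued and Mironescu [16],

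$$F(w)\equiv\mathcal E(w)-\mathcal E(U)=\langle w,(P+U^2)w\rangle+\tfrac12\big\||w|^2-U^2\big\|^2. \tag{21}$$

In particular, $U$ is unique, and hence even in $x$ and $y$.

To find its shape, take any sequence $p\to\infty$, with convergent values of $\nu$ and convergent points $\mathbf x$ on the ellipse $\rho=\pi$. By elliptic estimates, a subsequence of $\varepsilon U(\mathbf x+\varepsilon\mathbf z)$ converges locally uniformly to a bounded $Z\ge0$ satisfying

$$H_ZZ=0,\qquad H_Z\equiv-\nabla^2+az_1^2-\nu+Z^2\ge0,$$

where $z_1$ is the normal coordinate. The function $Z_0=a^{1/4}\Psi_{\nu/\sqrt a}(a^{1/4}z_1)$ has the same properties. Add the inequalities $\langle\vartheta Z_0,H_Z\vartheta Z_0\rangle\ge0$ and $\langle\vartheta Z,H_{Z_0}\vartheta Z\rangle\ge0$, and use (17):

$$\int\vartheta^2(Z^2-Z_0^2)^2\le\int|\nabla\vartheta|^2(Z^2+Z_0^2).$$

In two dimensions, logarithmic cutoffs $\vartheta\to1$ make the right side tend to zero. Hence $Z=Z_0$. The same argument shows that $\Psi_\alpha$ is continuous in $\alpha$, so (4) holds for $U$. In particular, $U>0$ for large $p$.

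Multiplying Eq. (3) by $U$ gives $\int U^2\sin^2\rho\le\nu\varepsilon^2\int U^2$. The fraction of the norm lying at $|\rho-\pi|>\tau\varepsilon$ is thus at most $C/\tau^2$. Integrating (4) with $dx\,dy=\rho\,d\rho\,d\varphi/\sqrt{1-\delta^2}$ proves (5) for $U$.

**B. Coupling to the infinite lattice**

For $g\in L^2(D)$ with $\|g\|<p$, define

$$\mathcal E_g(u)=\mathcal E(u)+2p\|u-g\|_D^2.$$

Its critical points satisfy

$$Lu+W(u)=2pg,\qquad W(u)=|u|^2u. \tag{22}$$

A solution that coincides with $g$ in $D$ solves Eq. (3).

On $H_0^1(\mathcal C_1)$, the functional $\mathcal E_g$ is strictly convex. Denote its minimizer by $w_g$, and set

$$\Phi(g)=\mathcal E_g(w_g)-\mathcal E(U)=F(w_g)+2p\|w_g-g\|_D^2\ge0. \tag{23}$$

Note that $\Phi(w|_D)\le F(w)$.

We now solve (22) in the whole plane in the form $u=\vartheta_1w+v$, where

$$Lw+W(w+v)=2pg,\qquad w\in H_0^1(\mathcal C_1), \tag{24}$$

$$v=-G\big([L,\vartheta_1]w+W(\vartheta_1w+v)-\vartheta_1W(w+v)\big). \tag{25}$$

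Let $\|v\|_*\le e^{-c_1\sqrt p}$, with $c_1$ small. Equation (24) is a strictly convex problem. Its unique solution is $C^1$ in $(g,v)$. The solution and its first variations are bounded by $p^K$ in $H^2$, because $L\ge p/4$ and the derivative $W'$ is nonnegative.

Write (24) as $(L+|w+v|^2)w=2pg-|w+v|^2v$. Estimate (18) then shows that $w$ is exponentially small outside $D'$, in $H^1$ and, by interpolation, uniformly. The variation of $w$ with respect to $v$ solves $(L+W')\dot w=-W'\dot v$, where $W'$ is exponentially small outside $D'$. By (18) again, $\dot w$ is exponentially small relative to $\|\dot v\|_*$ at $|\rho-\pi|\ge\pi/2$.

The source in (25) vanishes at $|\rho-\pi|<\pi/2$. Beyond the support of $\vartheta_1$ it equals $W(v)$, and $\|\langle\rho\rangle^5W(v)\|\le C\|v\|_*^3$. By (20), the right side of (25) therefore has an exponentially small Lipschitz constant. At $v=0$ it is $O(e^{-c\sqrt p})$, with $c$ independent of $c_1$. For $c_1<c$, it is a contraction of the ball.

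We obtain a solution $u=S(g)$ of (22), which is $C^1$ in $g$ and respects conjugation and reflections. It differs from $w_g$ by an exponentially small amount in $H^1$. Hence

$$\mathcal F(g)\equiv\mathcal E_g(S(g))-\mathcal E(U)=\Phi(g)+O(e^{-c\sqrt p}). \tag{26}$$

Since $S(g)$ is a critical point of $\mathcal E_g$, the gradient of $\mathcal F$ is $4p\,(g-S(g)|_D)$. Every critical point of $\mathcal F$ thus gives a solution of Eq. (3).

The solution of (24) depends continuously in $H^1$ on $g\in H^{-1}(\mathcal C_1)$, and then so does $S(g)$. The embedding $L^2(D)\subset H^{-1}(\mathcal C_1)$ is compact. Both $\Phi$ and $\mathcal F$ are therefore the sum of $2p\|g\|^2$ and a weakly continuous functional, so they are weakly lower semicontinuous. By (21) and (23), the set $\Phi\le\varepsilon^{-2}$ lies in the ball $\|g\|\le C/\varepsilon<p$, and is weakly compact.

It remains to check the decay of the resulting solutions. They satisfy $|u|\le C_p\langle\rho\rangle^{-2}$, with $C_p$ depending on $p$. Inserting $Pu=-|u|^2u$ into (13) gives $\|u\|_{\Omega_m}\le C_p2^{-m}\|u\|_{\Omega_m^*}$. Each iteration of this inequality gains one power of $\rho$. Local elliptic estimates then give pointwise decay faster than any power.

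**C. Fundamental solitons and the DS–EAS threshold**

Minimize $\mathcal F$ over real $g$, even in $x$ and $y$, with $\Phi(g)\le\varepsilon^{-2}$. Since $\Phi(U|_D)=0$, Eq. (26) shows that $\Phi$ is exponentially small at the minimizer. The minimizer is thus an interior point. The gradient has the same symmetries as $g$, so it vanishes, and $u_0=S(g)$ is a soliton.

By (21) and (23), $u_0^2-U^2$ is exponentially small in $L^2$. Interpolation with the $H^2$ bounds makes it uniformly so. This completes the proof of (i) and (ii).

For $\nu<\sqrt{1+\delta}$, the limiting density (4) occupies the two arcs $\cos2\varphi<(\nu^2-1)/\delta$, and the two lobes are in phase by symmetry. The arcs join at $\nu=\sqrt{1+\delta}$. Since $\Psi_\alpha$ increases with $\alpha$, the DS turns into the EAS at

$$N_c=(2p)^{1/4}\,\bar N\big(\sqrt{1+\delta}\big), \tag{27}$$

to leading order in $p$. The transition is sharp in the limit $p\to\infty$.

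Bifurcation from the Gaussian gives $N_1(\alpha)=\sqrt{2\pi}\,(\alpha-1)+O((\alpha-1)^2)$. For weak ellipticity, Eq. (27) therefore becomes

$$N_c=\sqrt2\,\pi^{5/2}\,(2p)^{1/4}\left[\delta+O(\delta^2)\right].$$

At $p=30$ and $\delta=0.2$, the first term is about 14. This is consistent with Ref. [6], which shows a DS at $N=2$ and an EAS at $N=100$.

The two peaks were attributed in Ref. [6] to the curvature of the trough, which is the mechanism in waveguides of constant width [5]. In the deep lattice (1), Eq. (4) shows that the leading cause is the varying width. The transverse zero-point energy, $\sqrt{2p\,a(\varphi)}$, is lowest on the major axis.

**D. Vortex solitons**

We minimize within topological sectors, as in the theory of permanent currents [17]. Let $\nu>\sqrt{1+\delta}$ be admissible, so that $\nu\ge\sqrt{1+\delta}+\kappa$. By (4), $U\ge c/\varepsilon$ on every disk of radius $\varepsilon$ centered at a point $\mathbf x$ of the ellipse $\rho=\pi$. Let $\tilde g(\mathbf x)$ be the average of $g/U$ over that disk.

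The first term in (21) is at least $\int U^2|\nabla(w/U)|^2$. With $f=w_g/U$, Eq. (23) thus gives, on each disk,

$$\int\left[|\nabla f|^2+\varepsilon^{-2}(|f|^2-1)^2+\varepsilon^{-2}|f-g/U|^2\right]\le C\varepsilon^2\Phi(g). \tag{28}$$

By the Poincaré inequality, $\big||\tilde g|-1\big|^2\le C\varepsilon^2\Phi(g)$. Fix a small $\beta>0$. If $\Phi(g)\le\beta\varepsilon^{-2}$, then $|\tilde g|\ge1/2$, and we define the *vorticity* of $g$ as the winding number of $\tilde g$ along the ellipse.

Weak convergence of $g$ implies uniform convergence of $\tilde g$. The set $\mathcal U_l$ of all $g$ with $\Phi(g)\le\beta\varepsilon^{-2}$ and vorticity $l$ is therefore weakly compact. For $g=Ue^{il\varphi}$, we have

$$\Phi(g)\le F(Ue^{il\varphi})=l^2\int U^2|\nabla\varphi|^2\le Cl^2/\varepsilon.$$

If $|l|\le cp^{1/8}$, this is at most $\beta\varepsilon^{-2}/2$. Since $|l|\varepsilon\ll1$, this $g$ has vorticity $l$. By (26), the minimizer of $\mathcal F$ on $\mathcal U_l$ has $\Phi\le Cl^2/\varepsilon+O(e^{-c\sqrt p})$. It is an interior point, and gives a soliton $u_l=S(g)$.

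The maximum principle gives $|u_l|^2\le\nu/\varepsilon^2$. Interior estimates then give $|\nabla(u_l/U)|\le C/\varepsilon$ on the disks. By (28), the mean square of $u_l/U-\tilde g(\mathbf x)$ on a disk is at most $C\beta$. Together, these bounds give $|u_l/U-\tilde g|\le C\beta^{1/4}<1/2$ at its center. Hence $u_l$ has no zeros on the ellipse and winds $l$ times, which proves (iii).

## V. LONG-TIME STABILITY

Conservation of $\mathcal E$ is not sufficient for stability, because the empty troughs contain states below $\mu$. We show that these states are populated very slowly.

Let $Q$ be the spectral projection of $L$ onto $(-\infty,p/16]$. Since $L\ge-\nu\varepsilon^{-2}$, we have $\|LQ\|\le p/16$. Put $q(d)=\|\mathbf 1_{|\rho-\pi|<d}\,Q\|$. Apply (17) to functions in the range of $Q$, with a cutoff falling from 1 to 0 over the interval $6/\sqrt p$ in $\rho$, so that $|\nabla\vartheta|^2\le p/16$. Inside $\mathcal C_1$, this gives

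$$\frac p4\,q(d)^2\le\frac p8\,q\!\left(d+6/\sqrt p\right)^2.$$

Iterating about $c\sqrt p$ times shows that $\|\mathbf 1_{D'}Q\|$ is exponentially small. So is $\|QS(g)\|$, because $S(g)$ is exponentially small outside $D'$.

For $l=0$, let $\mathcal U_0=\{\Phi\le\varepsilon^{-2}\}$, with no symmetry imposed. For every $l$, let $\mathcal F_l$ be the minimum of $\mathcal F$ on $\mathcal U_l$. Then $\mathcal E(u_l)-\mathcal E(U)=\mathcal F_l+O(e^{-c\sqrt p})$.

Given the solution $u(t)$, set $g=u(t)|_D$ and $v=u-S(g)$. Initially, $g$ is interior to $\mathcal U_l$. Since $S(g)$ is critical for $\mathcal E_g$ and the quartic term is convex,

$$\mathcal E(u)=\mathcal E_g(u)\ge\mathcal E(U)+\mathcal F(g)+\langle v,Lv\rangle.$$

Since $u_l$ is critical for $\mathcal E$, conservation gives $\mathcal E(u)\le\mathcal E(u_l)+p^K\eta^2$. The spectral theorem gives $\|v\|_{H^1}^2\le2\langle v,Lv\rangle+p\|Qv\|^2$. Thus, while $g\in\mathcal U_l$,

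$$\|v\|_{H^1}^2+2\left[\mathcal F(g)-\mathcal F_l\right]\le p^K\eta^2+2p\|Qu\|^2. \tag{29}$$

Write Eq. (2) as $iu_t=Lu-2p\mathbf 1_Du+|u|^2u$, and apply $Q$, which commutes with $L$. The sources inside $D'$ contribute exponentially little. Outside $D'$, $u$ equals $v$ up to an exponentially small term. Duhamel's formula and the embedding $H^1\subset L^6$ give, while $\|v\|_{H^1}\le1$,

$$\|Qu(t)\|\le2\eta+C|t|\left(e^{-c\sqrt p}+\sup\|v\|_{H^1}^3\right). \tag{30}$$

Suppose that $g\in\mathcal U_l$ and $\|Qu\|\le4\eta$ up to time $t$. Then (29) gives $\|v\|_{H^1}\le p^{K_1}\eta$ and $\Phi(g)\le\mathcal F_l+p^{2K_1}\eta^2$, for a fixed $K_1$. The latter bound keeps $g$ interior to $\mathcal U_l$.

Choose $c$ in (iv) so small that $\eta^3$ dominates all the exponentially small terms. Then (30) gives $\|Qu\|\le3\eta$ for $|t|\le p^{-3K_1-1}\eta^{-2}$. By continuity, the assumptions hold throughout this interval, and the vorticity is conserved. The bounds on $v$ and $\Phi$, together with (21) and (23), give (6). This proves (iv).

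## VI. CONCLUSIONS

We have proved that a deep elliptic lattice of any ellipticity supports localized double, annular, and vortex solitons in the repulsive GPE, although their chemical potentials are embedded in the essential spectrum. The limiting profile and the DS–EAS threshold are given by Eqs. (4) and (27). The vortices are exactly stationary, and their admissible vorticity grows without bound with the lattice depth.

The results are asymptotic, and the smallest sufficient $p$ has not been estimated. The stability statement controls the trapping, density, and vorticity over long finite times. It does not assert orbital stability for all time.

The excluded chemical potentials form a dense set of small measure, and existence there remains open. At rational rotation numbers, map (10) may have hyperbolic periodic orbits, which correspond to rays escaping to infinity. We expect, but have not proved, that the solitons radiate weakly in these narrow windows.
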